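# Magnons in Random Fields and the Limits of the Quartic Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spin waves about the exact ground state of a classical Heisenberg magnet with random exchange and a Gaussian random field. Gurarie and Chalker argued that such excitations have a universal density $\rho(\omega)\propto\omega^4$, and hence an integrated density $N(\omega)\propto\omega^5$. We determine the order of $N$ rigorously. If each spin has $z$ neighbours and a bond is weaker than $t$ with probability of order $t^a$, then $N$ is of order $\omega^5$ for $za>4$, $\omega^5\log(1/\omega)$ for $za=4$, and $\omega^{3+za/2}$ for $za<4$. The Hessian spectrum has the same exponent in all three cases. The bounds hold at every field strength in one and two dimensions, and at strong fields in any dimension. The upper bounds assume a random exchange anisotropy, which may be arbitrarily weak. The lower bounds do not, so the quartic law fails for the Gaussian Heisenberg spin glass on the chain, honeycomb and square lattices.

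## I. INTRODUCTION

A disordered system without Goldstone modes can still be gapless, because its ground state adjusts to the disorder and is occasionally close to an instability. For one anharmonic coordinate this gives $\rho(\omega)\propto\omega^4$ [1], and the same law was proposed for pinned chains [2]. Gurarie and Chalker [3] obtained it for the random field XY chain, treating the global minimum heuristically, and argued that it is universal.

Disorder in a Heisenberg magnet couples to both conjugate variables, and for this case Ref. [3] left the ground-state statistics undetermined. It relied instead on a general relation between frequencies and *stiffnesses*, the eigenvalues of the Hessian. According to that relation, there are about as many frequencies below $\omega$ as stiffnesses below $\omega^2$.

Later work has supported the law for stiffnesses. The evidence includes simulations of structural glasses [4] and of Heisenberg spin glasses in a random field [5,6], and mean-field solutions [7], although the exponent can change at a mean-field transition [8]. These studies take a frequency to be the square root of a stiffness. Actual bosonic frequencies have been examined in random matrix ensembles [9] and in spin glasses at zero field [10]. We know of no calculation for the ground state in a random field.

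Here we give one, with proofs and without assuming localization. It establishes the quartic law for magnons on well-connected lattices. It also shows that the law, and the relation between frequencies and stiffnesses, fail on others. Weak bonds are known to alter the Goldstone spectrum of a chain by cutting it [11]. The mechanism here isolates single spins and operates in any dimension.

Section II states the results and Sec. III explains them informally. Section IV derives an exact cavity formula, which Sec. V uses to prove decay of the static response. Upper and lower bounds follow in Secs. VI and VII, and Sec. VIII treats isotropic exchange. Sections IX and X discuss consequences and open cases.

## II. SPIN WAVES IN A RANDOM FIELD

### A. Definitions

Unit spins $s_i$ occupy the $n$ sites of a finite simple graph in which every site has $z\ge2$ neighbours. The graph is drawn in a cubic $d$-dimensional torus, with bonds of length at most one and a bounded number of sites per unit cube. The energy is

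$$H=-\sum_{\langle ij\rangle}s_i\cdot\mathbf J_{ij}s_j-\sum_i h_i\cdot s_i,\qquad \mathbf J_{ij}=\mathbf J_{ji}^T=\gamma J_{ij}(1+\epsilon\Gamma_{ij}).\tag{1}$$

The components of $h_i$ and of the $3\times3$ matrices $\Gamma_{ij}$ are standard Gaussians, and all variables are independent. Small $\gamma>0$ means a strong field, and $\epsilon\ge0$ measures the anisotropy.

The scalars $J_{ij}$ have a common law with all moments finite and $\mathbb P(|J|\le t)\asymp t^a$ for $t\le1$, where $a>0$. Gaussian exchange has $a=1$. When $\epsilon>0$ we also allow $|J|$ to be bounded away from zero, as in a ferromagnet, and write $a=\infty$. The symbol $\asymp$ means that a ratio lies between two positive constants. Constants may depend on the parameters of the model, but never on $n$ or on the site.

In the ground state each spin lies along its local field,

$$\lambda_is_i=h_i+\sum_j\mathbf J_{ij}s_j,\qquad\lambda_i\ge0.\tag{2}$$

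Any other configuration $s+\delta$ has $s_i\cdot\delta_i=-|\delta_i|^2/2$. Therefore, exactly,

$$H(s+\delta)-H(s)=\tfrac12(\delta,M\delta),\qquad M_{ij}=\lambda_i\delta_{ij}-\mathbf J_{ij}.\tag{3}$$

Let $P_i$ project onto the plane normal to $s_i$. The Hessian is $K=PMP$, acting on these planes. Its inverse $G$ is extended by zero along the spins.

### B. Stiffnesses and frequencies

Small precessions obey $\dot u=-\Sigma Ku$, where $(\Sigma u)_i=s_i\times u_i$. The $n$ frequencies $\omega_\alpha>0$ are such that $G^{1/2}i\Sigma G^{1/2}$ has eigenvalues $\pm1/\omega_\alpha$. By Sylvester's law of inertia,

$$\#\{\omega_\alpha<\omega\}=\#\{\text{negative eigenvalues of }K-i\omega\Sigma\}.\tag{4}$$

Lowering $K$ can thus only increase this number. A single spin with $2\times2$ Hessian $D$ has frequency $\sqrt{\det D}$.

We write $N(\omega)$ for the mean number of frequencies below $\omega$ per site, and $N_{\rm st}(\kappa)$ for the mean number of stiffnesses below $\kappa$ per site.

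### C. Results

Define

$$\Phi(\omega)=\begin{cases}\omega^{3+za/2},&za<4,\\ \omega^5\log(1/\omega),&za=4,\\ \omega^5,&za>4.\end{cases}\tag{5}$$

*Suppose that $d\le2$ and $\gamma$ is arbitrary, or that $d$ is arbitrary and $\gamma$ is sufficiently small. If $\epsilon>0$, then for all small $\omega$ and $\kappa$, uniformly in $n$,*

$$N(\omega)\asymp\Phi(\omega),\qquad N_{\rm st}(\kappa)\asymp\kappa^{5/2}.\tag{6}$$

*If $\epsilon=0$, both lower bounds still hold. If moreover $za\le2$, then for every $\eta>0$*

$$N(\omega)\le C_\eta\,\omega^{3+za/2-\eta}.\tag{7}$$

The relation proposed in Ref. [3] would give $N(\omega)\asymp N_{\rm st}(\omega^2)$. By Eq. (6), this is true precisely when $za>4$.

## III. WEAKLY COUPLED SPINS: GENERAL ASPECTS

This section is heuristic and is not used in the proofs.

Consider a spin whose bonds all have size $\beta\ll1$. Its neighbours respond linearly and give it an anisotropy energy of order $\beta^2$. With probability of order $\beta^6$ its net field is equally small. The single-coordinate argument [1,3] then gives it a stiffness below $\kappa_1$ with probability of order $(\kappa_1/\beta^2)^{5/2}$.

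The conjugate stiffness is only $\kappa_2\sim\beta^2$, and $\omega^2=\kappa_1\kappa_2$. Summing over $\beta$ gives

$$N_{\rm st}\sim\kappa^{5/2}\int^1\beta\,\beta^{za-1}d\beta,\qquad N\sim\omega^5\int_{\sqrt\omega}^1\beta^{-4}\,\beta^{za-1}d\beta.\tag{8}$$

The first integral always converges at small $\beta$. The second does not, and it yields Eq. (5).

## IV. STATISTICS OF THE GROUND STATE

### A. The cavity formula

Fix the bonds. Let $p$ be the standard Gaussian density on $\mathbb R^3$, and put $\ell_i=1+\sum_j\|\mathbf J_{ij}\|$.

Equation (2) gives $h$ as a function of $(s,\lambda)$, with Jacobian $|\det K|$. These variables are familiar from the counting of metastable states [12]. The minimum energy is concave in $h$, so it is differentiable, and the ground state unique, for almost every $h$. By Sard's theorem, $K>0$ almost surely. Hence $(s,\lambda)$ has density $\det K\prod_ip(h_i)$ on the set where Eq. (3) is non-negative for all allowed $\delta$. The same holds if some spins are frozen in fixed directions.

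Call an arbitrary site $0$, let $k,l$ label its neighbours, and let $|j|$ be the distance of $j$ from it. The *cavity system* has $s_0$ frozen, so the field at $k$ is $y_k=h_k+\mathbf J_{k0}s_0$. Its Hessian $K'$ is $K$ with site $0$ deleted. With $G'=K'^{-1}$, define

$$Q=\sum_{kl}\mathbf J_{0k}G'_{kl}\mathbf J_{l0},\qquad R_j=\sum_kG'_{jk}\mathbf J_{k0}P_0,\qquad D=P_0(\lambda_0-Q)P_0.\tag{9}$$

Block inversion gives $\det K=\det D\det K'$ and

$$G_{00}=D^{-1},\qquad G_{j0}=R_jG_{00},\qquad G_{jj}=G'_{jj}+R_jG_{00}R_j^T.\tag{10}$$

The eigenvalues of $D$ are $\kappa_1=\lambda_0-q$ and $\kappa_2=\kappa_1+g\le\lambda_0$. Here $q$ is the larger eigenvalue of $Q$ on the plane normal to $s_0$, and $g$ is the splitting on that plane.

Non-negativity of Eq. (3) for $\delta_0=0$ says that the cavity system is in its ground state. For $\delta_0\ne0$ it says that $\lambda_0\ge\lambda_*$, where $\lambda_*\ge q$ does not depend on $\lambda_0$. Thus, for any $F\ge0$,

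$$\mathbb EF=\int_{S^2}ds_0\;\mathbb E^{s_0}\!\int_{\lambda_*}^\infty d\lambda_0\;\kappa_1\kappa_2\;p\Big(\lambda_0s_0-\sum_k\mathbf J_{0k}s_k\Big)F.\tag{11}$$

The average $\mathbb E^{s_0}$ is over the cavity system, with the bonds at $0$ held fixed. The factor $p$ is at most $C_m\ell_0^m(1+\lambda_0)^{-m}$ for every $m$.

### B. Two consequences

The margin $\Delta_0=\lambda_0-\lambda_*$ satisfies, for fixed bonds,

$$(\delta,M\delta)\ge\Delta_0|\delta_0|^2,\qquad\mathbb P(\Delta_0<t)\le C\ell_0^4\,t.\tag{12}$$

Next, $\|G_{00}\|=1/\kappa_1$, and $\kappa_1^{1-t}$ is integrable at zero for $t<2$. Take distinct sites $i_1,\dots,i_r$, and let $G^{(m)}$ be the inverse of $K$ with $i_1,\dots,i_{m-1}$ deleted. Applying Eq. (11) at each site in turn gives

$$\mathbb E\prod_{m=1}^r\|G^{(m)}_{i_mi_m}\|^t\le\prod_{m=1}^rC_t\,\ell_{i_m}^4\qquad(0\le t<2).\tag{13}$$

Each bond enters at most two of the $\ell_{i_m}$. Averaging such a product over bonds, with any fixed power, therefore gives at most $C^r$. In the cavity system there is an extra factor $\ell_0^C$.

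## V. DECAY OF THE STATIC RESPONSE

We show that for $0<t<2$ there is $\mu>0$ with

$$\mathbb E\|G_{xy}\|^t\le Ce^{-\mu|x-y|},\qquad\mathbb E^{s_0}\|G'_{xy}\|^t\le C\ell_0^Ce^{-\mu|x-y|}.\tag{14}$$

The two proofs are identical. It suffices to treat one value of $t$, since Hölder's inequality, Eq. (13) and $\|G_{xy}\|^2\le\|G_{xx}\|\|G_{yy}\|$ then give the others. The strategy is the fractional moment method [13], with Eq. (13) replacing independence of the matrix elements.

### A. Strong fields

By Eq. (10), $G_{0y}=G_{00}\sum_k\mathbf J_{0k}G'_{ky}$. Iteration writes $G_{xy}$ as a sum over self-avoiding paths, each contributing a product of bond matrices and of the factors in Eq. (13).

A path of $r$ bonds has mean norm at most $C(C\gamma)^r$, with $C$ independent of $\gamma\le1$. There are at most $z^r$ such paths, and $r\ge|x-y|$. This proves Eq. (14) for small $\gamma$.

### B. Arbitrary fields for $d\le2$

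For a real function $\eta_i$ and a tangent field $w$,

$$(\eta w,K\eta w)=(\eta^2w,Kw)+\tfrac12\sum_{ij}(\eta_i-\eta_j)^2\,w_i\cdot\mathbf J_{ij}w_j.\tag{15}$$

The last term is at most $\sum_i\ell_i|w_i|^2\max_{j\sim i}(\eta_i-\eta_j)^2$.

Divide the torus into blocks of side between $L$ and $2L$. If it is too small for this, Eq. (13) already suffices. Let $B^+$ be the union of the at most $25$ blocks within distance $L$ of a block $B$. Put $\|w\|_B^2=\sum_{j\in B}\ell_j|w_j|^2$.

For a set $S$ of sites, let $G^S$ be the inverse of $K$ restricted to $S$. Put $\chi_j=\ell_j\|G^S_{jj}\|$ and $u^S_j=G^S_{jy}e$, where $e$ is a fixed unit vector. We claim that for any $A>1$, with $L$ large enough and $y\notin B^+$,

$$\|u^S\|_B\le\frac1A\|u^S\|_{B^+}+\frac CA\,\mathcal T_B^S\,\|u^{S\setminus B}\|_{B^+},\qquad\mathcal T^S_B=L^{-2}\sum_{j\in B\cap S}\chi_j^{3/2},\tag{16}$$

where $C$ is independent of $A$ and $L$.

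Write $u=u^S$ and $u'=u^{S\setminus B}$. We may assume $\|u\|_{B^+}\le A\|u\|_B$. Any $w$ supported on $S$ obeys $\ell_j|w_j|^2\le\chi_j(w,Kw)$.

First apply this to $\eta u$, with the logarithmic cutoff [14] $\eta_i=[1-\log(1+|i-j|)/\log L]_+$ centred at $j\in B$. Since $(\eta^2u,Ku)=0$, Eq. (15) gives

$$\ell_j|u_j|^2\le\frac{C\chi_j}{\log^2L}\sum_{|i-j|\le L}\frac{\ell_i|u_i|^2}{(1+|i-j|)^2}.$$

For $d\le2$, the sites with $\chi_j\le A^4$ therefore carry at most a fraction $CA^6/\log L$ of $\|u\|_B^2$. Choose $L$ so that this is below one half.

On the remaining sites use $w=u-u'$, which equals $u$ on $B$. With $\mathcal E=(w,Kw)$ we obtain

$$\|u\|_B^2\le2A^{-2}L^2\,\mathcal T^S_B\,\mathcal E.$$

To bound $\mathcal E$, take $\eta=1$ on $B$, falling linearly to zero at distance $L-1$. For $\vartheta>0$,

$$\big(\eta^2(u+\vartheta u'),K(u+\vartheta u')\big)=\vartheta\sum_{j\in B\cap S}u_j\cdot(Ku')_j=-\vartheta\mathcal E.$$

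Positivity of $K$ and Eq. (15) give $\vartheta\mathcal E\le CL^{-2}\|u+\vartheta u'\|_{B^+}^2$. Optimizing over $\vartheta$ gives $\mathcal E\le CL^{-2}\|u\|_{B^+}\|u'\|_{B^+}$, and Eq. (16) follows.

Now iterate Eq. (16) $r=\lfloor c|x-y|/L\rfloor$ times, starting from the block of $x$. This produces at most $50^r$ terms. Each contains $(C/A)^r$, a product of factors $\mathcal T$ from distinct, successively deleted blocks, and a final norm of at most $(\|G_{yy}\|\sum_{j\in B}\ell_j\|G_{jj}\|)^{1/2}$.

Deleting sites lowers the diagonal blocks of $G$, and a block has at most $CL^2$ sites. So Eq. (13) with $t=3/2$ bounds the mean product of the $\mathcal T$'s by $C^r$. The Cauchy–Schwarz inequality then gives

$$\mathbb E\|G_{xy}\|^{1/2}\le C_L(CA^{-1/2})^r.$$

Taking $A$ large proves Eq. (14).

## VI. UPPER BOUNDS

### A. The cubic coefficient

Let $v_0$ be a unit eigenvector of $D$ for $\kappa_1$, and put $v_j=R_jv_0$. The field $v$ does not depend on $\lambda_0$. Moreover $Kv$ equals $\kappa_1v_0$ at site $0$ and vanishes elsewhere.

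Let $\ell'_j$ be $\ell_j$ without the bond to $0$, and define

$$r_j=\max_k\|G'_{jk}\|,\qquad W^2=1+\sum_{j\ne0}(\lambda_j+\ell_j')\|G'_{jj}\|\,r_j^2.\tag{17}$$

Since $\lambda_j\|G'_{jj}\|\ge1$, we have $r_j\le W$. Also $|v_j|\le\ell_0r_j$, and $|v_j|^2\le q\|G'_{jj}\|$ by the Cauchy–Schwarz inequality.

The quantity $W-1$ is at most a sum over $j$ of terms of degree $3/2$ in $G'$, and $\lambda_j\le|h_j|+\ell_j$ has all moments. Since $\frac54\cdot\frac32<2$, Eq. (14) and Hölder's inequality give $\mathbb E^{s_0}W^{5/4}\le C\ell_0^C$.

For $u=tv$ with $|t|\le2/\|v\|_\infty$, an allowed displacement is

$$\delta_i=u_i\sqrt{1-|u_i|^2/4}-\tfrac12|u_i|^2s_i.$$

It satisfies $|\delta_i-u_i|\le|u_i|^2$. The tangential part of $\delta-u$ has non-positive product with $Ku$. Equation (3) therefore implies $0\le\kappa_1t^2+b_3t^3+b_4t^4$, where

$$b_3=\sum_i|v_i|^2\,s_i\cdot(\mathbf Jv)_i,\qquad b_4=\sum_i\lambda_i|v_i|^4+\sum_{ij}\|\mathbf J_{ij}\||v_i|^2|v_j|^2\le C\ell_0^2W^2\lambda_0.$$

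Choosing $|t|=\min(\sqrt{\kappa_1/b_4},\,2/\|v\|_\infty)$ gives

$$|b_3|\le C\ell_0W\sqrt{\kappa_1\lambda_0}.\tag{18}$$

This is a many-spin form of the stability condition of Refs. [1,3].

### B. Probability of a soft site

Let $\epsilon>0$. Put $X_i=\sqrt{\det G_{ii}}$ and $\bar\lambda=\lambda_0+\ell_0$. Let $\mathcal A$ be an event determined by the fields and bonds of the cavity system, with $\mathbb E^{s_0}1_{\mathcal A}\le C\ell_0^C\varpi$. We show that for $\omega\le1/2$ and all $b,\kappa>0$,

$$\begin{aligned}\mathbb E[\bar\lambda1_{\mathcal A};\,X_0>1/(b\omega)]&\le C(b^3+b^5)\,\Phi(\omega)\,\varpi^{1/10},\\ \mathbb E[\bar\lambda1_{\mathcal A};\,\|G_{00}\|>1/\kappa]&\le C\kappa^{5/2}\varpi^{1/10}.\end{aligned}\tag{19}$$

Fix the scalars $J_k=J_{0k}$. Let $J_{(1)}\ge J_{(2)}$ be their two largest moduli, and put $\bar J=1+J_{(1)}$. Write $\mathbf J_{k0}=\gamma J_kZ_k$ and $\sigma^2=\sum_kJ_k^2|v_k|^2$. Then

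$$q=\sum_kv_k\cdot\mathbf J_{k0}v_0\le C\sigma|Z|.$$

When $\kappa_1\le q$, Eq. (18) implies $|b_3|\le\Pi\xi$, with $\xi=W\sigma\sqrt{\kappa_1/\lambda_0}$ and $\Pi=C\bar J(1+|Z|)^2$. In Eq. (11) we may therefore replace the constraint $\lambda_0\ge\lambda_*$ by $\kappa_1\ge0$, together with the weight $2\Pi^2/(1+b_3^2/\xi^2)$ when $\kappa_1\le q$.

The density of $Z$, multiplied by any fixed polynomial in $|Z|$, is at most a constant times the centred Gaussian density with entry variance $2\epsilon^2$. We absorb all powers of $|Z|$ in this way and call the new average $\mathbb E^*$.

Under $\mathbb E^*$ the vectors $c_k=\mathbf J_{k0}s_0$ are independent of $\mathbf J_{k0}P_0$. They have variance $\varsigma_k^2=2\gamma^2\epsilon^2J_k^2$ per component, and enter the cavity system only through $y_k=h_k+c_k$. Given that system, they are independent Gaussians of variance $\varsigma_k^2/(1+\varsigma_k^2)$.

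Now $b_3=\sum_kc_k\cdot v_k$ plus terms free of $c$, while $v$, $W$, $q$ and $g$ do not involve $c$. So $b_3$ is conditionally Gaussian with variance at least a constant times $\sigma^2/\bar J^2$, and

$$\mathbb E^*_c\,(1+b_3^2/\xi^2)^{-1}\le C\bar JW\sqrt{\kappa_1/\lambda_0}.$$

For $\kappa_1>q$ the right side is bounded below by a constant, so it may be inserted there too. For any $\phi\ge0$ we obtain

$$\mathbb E[\bar\lambda1_{\mathcal A}\,\phi(\kappa_1,\kappa_2)\mid J_k]\le C\bar J^C\!\int ds_0\,\mathbb E^*\Big[1_{\mathcal A}W\!\int_0^\infty\frac{\kappa_1^{3/2}\kappa_2\,\phi}{\sqrt{\lambda_0}\,(1+\lambda_0)}\,d\kappa_1\Big].\tag{20}$$

For $\phi=1(\kappa_1<\kappa)$ the inner integral is at most $\kappa^{5/2}$. Hölder's inequality then gives the second line of Eq. (19).

For $\phi=1(\kappa_1\kappa_2<\omega^2)$ the inner integral is at most $\min(\omega^3,\,\omega^5g^{-3/2}q^{-1/2})$, and we must average over $\mathbf J_{k0}P_0$.

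Let $\nu_1\ge\nu_2\ge\cdots$ be the eigenvalues of the matrix $(\varsigma_k\varsigma_lG'_{kl})$. Given the cavity system, there are independent complex Gaussians $\zeta_m$, with standard real and imaginary parts, such that

$$g=\Big|\sum_m\nu_m\zeta_m^2\Big|,\qquad q\ge\tfrac12\sum_m\nu_m|\zeta_m|^2.$$

Put $\hat\lambda=\max_k(\lambda_k+\ell'_k)$. A principal block of $G'$ is at least the inverse of the same block of $K'$. Restricting to the one or two most strongly coupled neighbours gives $\nu_2\ge cJ_{(1)}^2/\hat\lambda$ and $\nu_4\ge cJ_{(2)}^2/\hat\lambda$.

The variable $\zeta^2$ has density proportional to $|w|^{-1}e^{-|w|/2}$ on $\mathbb C$, which lies in $L^t$ for $1\le t<2$. By Young's inequality, the density of $\sum_m\nu_m\zeta_m^2/\nu_2$ is bounded in every $L^t$ with $t<\infty$, uniformly in the $\nu_m$. Thus $g/\nu_2$ has bounded negative moments of every order below $2$.

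For small $\eta>0$ we also have $2q\ge(\nu_2Y)^{1-\eta}(\nu_4Y')^\eta$, where $Y$ and $Y'$ are independent $\chi^2$ variables with four degrees of freedom. Apply Hölder's inequality with an exponent between $4$ and $4/(1-\eta)$ on $q^{-1/2}$. The result is

$$\mathbb E^*[g^{-3/2}q^{-1/2}\mid\text{cavity}]\le C\hat\lambda^2J_{(1)}^{-4+\eta}J_{(2)}^{-\eta}.$$

Hölder's inequality for $1_{\mathcal A}W\hat\lambda^2$, with exponents $10$, $5/4$ and $10$, now bounds Eq. (20) by

$$C\bar J^C\varpi^{1/10}\min\big(\omega^3,\;\omega^5J_{(1)}^{-4+\eta}J_{(2)}^{-\eta}\big).\tag{21}$$

It remains to average over the $J_k$. Take $2\eta<a$ and use $J_{(2)}^{-\eta}\le|J_1|^{-\eta}+|J_2|^{-\eta}$. If $a=\infty$, any large finite $a$ serves.

The region $J_{(1)}\le\sqrt\omega$ contributes $C\omega^{3+za/2}$, and $J_{(1)}>1$ contributes $C\omega^5$. Each dyadic range $J_{(1)}\asymp\beta$ between them contributes $C\omega^5\beta^{za-4}$. The sum is at most $C\Phi(\omega)$. Replacing $\omega$ by $b\omega$ multiplies Eq. (21) by at most $b^3+b^5$, which completes Eq. (19).

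### C. From soft sites to modes

Let $\varrho_{ij}=\|G_{ii}^{-1/2}G_{ij}G_{jj}^{-1/2}\|\le1$. The Schur test with weights $X_i^{1/2}$ gives

$$G\le\bigoplus_iY_iG_{ii},\qquad Y_i=\sum_j\varrho_{ij}\sqrt{X_j/X_i}.$$

Put $U_{ij}=\varrho_{ij}\sqrt{X_iX_j}$. By Eq. (4), the number of frequencies below $\omega$ is at most the number of sites with $\sum_jU_{ij}>1/\omega$.

Choose $\pi_{ij}=c(1+|i-j|)^{-d-1}$ with $\sum_j\pi_{ij}\le1$. Since $U$ is symmetric,

$$nN(\omega)\le2\sum_{ij}\mathbb P\big(X_j\le X_i,\;U_{ij}>\pi_{ij}/\omega\big).\tag{22}$$

Take $i=0\ne j$ and put $\Omega=R_jG_{00}R_j^T$. Then $\varrho_{0j}^2\le\operatorname{tr}(G_{jj}^{-1}\Omega)$. The adjugate of a $2\times2$ matrix is linear in its entries, so Eq. (10) gives

$$\varrho_{0j}^2X_j^2\le\|G'_{jj}\|\operatorname{tr}\Omega+2\det\Omega\le2X_0^2\|R_j\|^2\big(\kappa_2\|G'_{jj}\|+\|R_j\|^2\big).$$

On the event $X_j\le X_0$ it follows that

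$$U_{0j}\le X_0\min(1,C\bar\lambda\Theta_j),\qquad\Theta_j^4=r_j^2\big(\|G'_{jj}\|+r_j^2\big).$$

By Eq. (14), $\mathbb E^{s_0}\Theta_j\le C\ell_0^Ce^{-4\nu|j|}$ for some $\nu>0$. The event in Eq. (22) therefore requires one of three things:

1. $X_0>e^{\nu|j|}\pi_{0j}/\omega$;
2. $X_0>\pi_{0j}/\omega$ and $\bar\lambda>e^{\nu|j|}$;
3. $X_0>\pi_{0j}/\omega$ and $C\Theta_j>e^{-2\nu|j|}$.

By Eq. (19), each has probability at most $C\Phi(\omega)e^{-c|j|}$. The term $j=0$ is covered directly by Eq. (19). Summing gives $N\le C\Phi$.

For stiffnesses, use $G\le\bigoplus_i\sum_j\|G_{ij}\|$ and repeat the argument with $X_i=\|G_{ii}\|$, $U_{ij}=\|G_{ij}\|$ and $\Theta_j=r_j$. This gives $N_{\rm st}\le C\kappa^{5/2}$.

## VII. LOWER BOUNDS

This section allows $\epsilon=0$.

### A. Response of the surroundings

Consider first the cavity system with the bonds at $0$ set to zero, so that $y_k=h_k$. In this subsection we drop the primes. Call the system *regular* if, for all $i$ and $j$,

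$$\lambda_j,\quad\ell_j,\quad1/\Delta_j,\quad e^{\mu|i-j|/2}\|G_{ij}\|\;\le\;A(1+|j|)^{d+1}.\tag{23}$$

By Eqs. (12) and (14) and Markov's inequality, this fails with probability at most $C/A$.

Apply extra fields $f$ to the neighbours of $0$, with $|f|\le1$. The energy gained by relaxation is $\mathcal D(f)=\max_\delta[(f,\delta)-\frac12(\delta,M\delta)]$. We claim that in a regular system

$$2\mathcal D(f)=(f,Gf)+\mathcal C(f)+O(|f|^4),\tag{24}$$

where $\mathcal C$ is a cubic form. Both $\mathcal C$ and the error have bounds depending only on $A$ and the model.

Write $O_m$ for a field bounded by $C_A(1+|j|)^C|f|^m$. By Eq. (23), the operators $G$, $\mathbf J$ and $\lambda$ preserve each class $O_m$.

A maximizer satisfies $(\delta,M\delta)\le2(f,\delta)$. Equation (12) at the neighbours gives $(\delta,M\delta)\le CA|f|^2$, and at a general site it then gives $\delta=O_1$. The change $\varphi_j$ in $\lambda_j$ is at most $|(\mathbf J\delta+f)_j|$, so it too is $O_1$.

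The tangential and normal parts of Eq. (2) for the new ground state read

$$\delta=G\big[f-\varphi\delta-\tfrac12\mathbf J(|\delta|^2s)\big]-\tfrac12|\delta|^2s,\qquad\varphi=s\cdot(\mathbf J\delta+f)+\tfrac12(\lambda+\varphi)|\delta|^2.$$

Thus $\delta$ and $\varphi$ are linear in $f$ up to $O_2$. Substituting once more shows that $\delta$ equals $Gf$ plus a quadratic map of $f$ plus $O_3$. Maximizers are subgradients of the convex function $\mathcal D$, so $\mathcal D(f)=\int_0^1(f,\delta(tf))\,dt$. This proves Eq. (24).

### B. A weakly coupled spin

Choose $\theta\le1/2$ so that $\mathbb P(\theta t\le|J|\le t)\ge ct^a$ for $t\le1$, and then $\eta\ll\theta^2$. Say that the bonds at $0$ have *scale* $\beta$ if

$$\|\mathbf J_{0k}-\alpha_k\beta\|\le\eta\beta\quad\text{with scalars }\theta\le|\alpha_k|\le1.$$

This has probability at least $c\beta^{za}$, and the scales $\beta_m=\beta_0(\theta/5)^m$ are mutually exclusive. For $a=\infty$ we take $\theta=1/2$ and use only $\beta_0$, which has positive probability because $\epsilon>0$.

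We need $\hat Q=Q/\beta^2$ to have an isolated top eigenvalue. Require that $y_1$ lie within $\eta$ of the unit vector $e_1$, and every other $y_k$ within $\eta$ of $e_2$. Require also that all cavity bonds at the neighbours have norm below $\eta'$.

Conditional on this bond event, Eq. (13) bounds the means of the nearby blocks of $G'$, uniformly in $\eta'$. For small $\eta'$ we may therefore require these blocks to be below $\eta/\eta'$ as well, keeping a positive probability. Equation (2) and $K'G'=1$ then give $\lambda_ks_k=y_k+O(\eta)$ and $\lambda_kG'_{kl}=\delta_{kl}P_k+O(\eta)$. Hence, for all bonds of scale $\beta$,

$$\hat Q=\alpha_1^2(1-e_1e_1^T)+\sum_{k\ge2}\alpha_k^2(1-e_2e_2^T)+O(\eta).$$

Its top eigenvalue $\hat q_{\max}$, with eigenvector $e$, is separated from the others by at least $\theta^2/2$.

Fix $A$ so large that these requirements and regularity hold together with probability bounded below. Call this event $\mathcal G$. On it $|y_k|\le2$, so restoring the shift $\mathbf J_{k0}s_0$ changes the density of $y$ by a bounded factor. In Eq. (11) we may thus fix a cavity system in $\mathcal G$ and integrate over $s_0$ and $\lambda_0$.

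Let $s_0$ lie in a narrow fixed band about the equator $s_0\cdot e=0$. The top eigenvector $v_0$ of $\hat Q$ on the plane normal to $s_0$ is then a Lipschitz function of $s_0$, close to $e$. Write

$$\hat Qv_0=\hat qv_0+\tau s_0,\qquad\lambda_0=\beta^2(\hat q+\hat\kappa).$$

In the band, $\hat q-\hat Q\ge\theta^2/4$ on the plane normal to $v_0$. In particular $\kappa_1=\beta^2\hat\kappa$, and $\kappa_2\asymp\beta^2$ for $0\le\hat\kappa\le1$.

The condition $\lambda_0\ge\lambda_*$ means that $\lambda_0|\delta|^2\ge2\mathcal D(f)$ for every displacement $\delta$ of $s_0$, where $f_k=\mathbf J_{k0}\delta$. Decompose $\delta=tv_0+\delta'$ with $\delta'\perp v_0$. Then $|\delta'|\ge|\delta|^2/2$, and

$$(\hat q+\hat\kappa)|\delta|^2-\delta\cdot\hat Q\delta=\hat\kappa|\delta|^2+\delta'\cdot(\hat q-\hat Q)\delta'+\tau t|\delta|^2.$$

Write $\mathcal C(f)=\beta^3\hat{\mathcal C}(\delta)$, and note that $\hat{\mathcal C}(\delta)=\hat{\mathcal C}(v_0)\,t|\delta|^2+O(|\delta'|^2)$. For $\beta_0$ small, Eq. (24) gives

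$$\beta^{-2}\big[\lambda_0|\delta|^2-2\mathcal D(f)\big]\ge\hat\kappa|\delta|^2-|\Xi|\,|\delta|^3+c|\delta|^4,\qquad\Xi=\tau-\beta\hat{\mathcal C}(v_0).\tag{25}$$

The configuration is therefore the global minimum whenever $\Xi^2\le4c\hat\kappa$.

Taking the product of $\hat Qv_0$ with $e$ gives $\tau\,(e\cdot s_0)=(\hat q_{\max}-\hat q)\,e\cdot v_0\ge0$. Also

$$|\tau|=|(\hat Q-\hat q)v_0|\ge c\,|v_0-(e\cdot v_0)e|\ge c\,|e\cdot s_0|.$$

For small $\beta_0$, the Lipschitz function $\Xi$ thus changes sign along every meridian in the inner half of the band. The set $\Xi^2\le4c\hat\kappa$ consequently has area at least a constant times $\sqrt{\hat\kappa}$.

For $\beta\ge\sqrt\omega$, put $\varepsilon=c_0\omega^2/\beta^4$. Choose $c_0\le1$ so that $\hat\kappa\le\varepsilon$ implies $16\kappa_1\kappa_2<\omega^2$. Call site $0$ *marked* if its bonds have some scale $\beta_m\ge\sqrt\omega$, its cavity system lies in $\mathcal G$, and $\varepsilon/2\le\hat\kappa\le\varepsilon$.

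In Eq. (11) the factor $p$ is bounded below and $\kappa_1\kappa_2\,d\lambda_0\asymp\beta^6\hat\kappa\,d\hat\kappa$. Each scale contributes at least $c\beta^{za}\beta^6\varepsilon^{5/2}$, so

$$\mathbb P(0\text{ is marked})\ge c\,\omega^5\sum_{\beta_m\ge\sqrt\omega}\beta_m^{za-4}\ge c\,\Phi(\omega).\tag{26}$$

### C. Trial modes

At a marked site $\|R_j\|\le C\beta e^{-\mu|j|/2}$. We take $\beta_0$ so small that $\sum_j\|R_j\|^2\le1/2$.

Extend the two unit eigenvectors of $D$ by $R_j$, and cut them off at radius $r_*=\log^2(1/\omega)$. Call the results $w_1$ and $w_2$. The cutoff changes their energies by less than any power of $\omega$, while $\kappa_1\ge c\omega^2$. For small $\omega$, therefore,

$$(w_1,Kw_1)\le2\kappa_1,\qquad(w_2,Kw_2)\le2\kappa_2,\qquad|(w_1,\Sigma w_2)|\ge\tfrac12.$$

Let $\psi=w_1\pm i\sqrt{\kappa_1/\kappa_2}\,w_2$. For one choice of sign,

$$(\psi,(K-i\omega\Sigma)\psi)\le4\kappa_1-\omega\sqrt{\kappa_1/\kappa_2}<0.$$

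Two marked sites $0$ and $j$ cannot lie within distance $3r_*$. If they did, Eqs. (10) and (23) would give $\|G_{jj}\|\le A(1+3r_*)^{d+1}+\frac12\|G_{00}\|$, and the same with $0$ and $j$ exchanged. Both norms would then be $O(r_*^{d+1})$, whereas at a marked site $1/\kappa_1\ge1/\omega$.

Trial modes of different marked sites thus have disjoint supports with no bond between them. By Eq. (4) there are at least as many frequencies below $\omega$ as marked sites, and Eq. (26) gives $N\ge c\Phi$.

Using only the scale $\beta_0$ and the vectors $w_1$ gives $N_{\rm st}(C\omega^2)\ge c\omega^5$. This completes the proof of Eq. (6).

## VIII. ISOTROPIC EXCHANGE

We now prove Eq. (7). Let $\epsilon=0$ and $0<r<za/2\le1$. For fixed bonds at $0$, Eq. (11) gives

$$\mathbb P(X_0>1/\omega)\le C\!\int\! ds_0\,\mathbb E^{s_0}\min(\omega^3,\omega^4/g)\le C\omega^{3+r}\!\int\! ds_0\,\mathbb E^{s_0}g^{-r}.$$

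We have $p(y-\mathbf J_{k0}s_0)\le C\int_{|x|\le\ell_0}p(y-x)\,dx$. At the cost of a factor $C\ell_0^C$, we may therefore replace the shifts $\mathbf J_{k0}s_0$ by fixed vectors of length at most $\ell_0$. Then $Q$ is independent of $s_0$.

Let $\Delta_Q$ be the difference between the extreme eigenvalues of $Q$. Up to a multiple of the identity, $Q=\frac12\Delta_Q(n_1n_2^T+n_2n_1^T)$ for two unit vectors $n_1,n_2$. Hence $g=\Delta_Q|n_1\times s_0||n_2\times s_0|$, which is Fresnel's formula of crystal optics. Since $r<1$, it gives $\int ds_0\,g^{-r}\le C\Delta_Q^{-r}$.

Put $\tilde R_k=\sum_lG'_{kl}\mathbf J_{l0}$. The bounds

$$cJ_{(1)}^2/\hat\lambda\le\operatorname{tr}Q\le CJ_{(1)}\max_k\|\tilde R_k\|$$

show that some neighbour has $\|\tilde R_k\|\ge cJ_{(1)}/\hat\lambda$.

Vary $\lambda_k$ with the spins and the other $\lambda_j$ fixed. Then $\partial Q/\partial\lambda_k=-\tilde R_k^T\tilde R_k$. By block inversion at $k$, the matrix $\tilde R_k$ has a unit null vector $n_0$ independent of $\lambda_k$. So $\operatorname{tr}Q-3n_0\cdot Qn_0$ decreases with slope at least $\|\tilde R_k\|^2$, while its modulus is at most $3\Delta_Q$.

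Applying Eq. (11) at each neighbour now gives

$$\mathbb P\big(\Delta_Q<tJ_{(1)}^2,\;\hat\lambda\le t^{-\eta}\big)\le C\ell_0^Ct^{1-2\eta}.$$

Since $\hat\lambda$ has all moments, $\mathbb E\Delta_Q^{-r}\le C\ell_0^CJ_{(1)}^{-2r}$. This has a finite average over the bonds because $2r<za$.

Thus $\mathbb P(X_0>1/\omega)\le C\omega^{3+r}$. Hölder's inequality supplies the analogue of Eq. (19), with an arbitrarily small loss in the exponent and a small positive power of $\varpi$. Section VI C then gives Eq. (7).

## IX. RELATION TO EXPERIMENT

The harmonic specific heat per spin is $\int\phi(\omega/T)\,dN(\omega)$, with $\phi(x)=x^2e^x/(e^x-1)^2$. Integration by parts and Eq. (6) show that it is of order $\Phi(T)$. For Gaussian exchange with any $\epsilon>0$ the results are as follows.

| Lattice | $z$ | Harmonic specific heat | Field strength |
|---|---|---|---|
| Chain | 2 | $T^4$ | any |
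| Honeycomb | 3 | $T^{9/2}$ | any |
| Square, kagome | 4 | $T^5\log(1/T)$ | any |
| Triangular | 6 | $T^5$ | any |
| Diamond | 4 | $T^5\log(1/T)$ | strong |
| Cubic | 6 | $T^5$ | strong |

These statements concern linear spin waves. Tunnelling is expected to take over at the lowest temperatures [2,3].

The anomaly is invisible in Hessian spectra of the kind computed in Refs. [5,6]. Detecting it requires the precession frequencies themselves.

## X. CONCLUDING REMARKS

Global stability fixes the stiffness exponent throughout the family of magnets studied here. A frequency involves a second, conjugate stiffness, and the quartic law for magnons holds only if that stiffness is seldom small. For the model of Eq. (1) with $\epsilon>0$, the exact condition is $za>4$.

Three questions remain. We have bounded integrated densities, and have not shown that a pointwise density or a limiting prefactor exists. For $d\ge3$ at weak fields, the decay estimate of Eq. (14) is unproved. For exactly isotropic exchange, we have matched the lower bound in exponent only when $za\le2$. That range includes the Gaussian spin glass chain, for which $N(\omega)=\omega^{4+o(1)}$.

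## References

1. M. A. Il'in, V. G. Karpov and D. A. Parshin, Sov. Phys. JETP **65**, 165 (1987).
2. I. L. Aleiner and I. M. Ruzin, Phys. Rev. Lett. **72**, 1056 (1994); M. M. Fogler, Phys. Rev. Lett. **88**, 186402 (2002).
3. V. Gurarie and J. T. Chalker, Phys. Rev. B **68**, 134207 (2003); Phys. Rev. Lett. **89**, 136801 (2002).
4. E. Lerner and E. Bouchbinder, J. Chem. Phys. **155**, 200901 (2021).
5. M. Baity-Jesi, V. Martín-Mayor, G. Parisi and S. Perez-Gaviro, Phys. Rev. Lett. **115**, 267205 (2015).
6. S. Franz, C. Lupo, F. Nicoletti, G. Parisi and F. Ricci-Tersenghi, arXiv:2409.10312.
7. E. Bouchbinder, E. Lerner, C. Rainone, P. Urbani and F. Zamponi, Phys. Rev. B **103**, 174202 (2021); S. Franz, F. Nicoletti, G. Parisi and F. Ricci-Tersenghi, SciPost Phys. **12**, 016 (2022).
8. T. Pettinari, E. Lerner and G. Düring, arXiv:2611.27564.
9. T. Lueck, H.-J. Sommers and M. R. Zirnbauer, J. Math. Phys. **47**, 103304 (2006).
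10. G. Bracci-Testasecca, J. Niedda, A. Coraggio, R. Moessner and A. Scardicchio, arXiv:2603.22077.
11. S. Alexander, J. Bernasconi, W. R. Schneider and R. Orbach, Rev. Mod. Phys. **53**, 175 (1981); T. A. L. Ziman, Phys. Rev. Lett. **49**, 337 (1982).
12. A. J. Bray and M. A. Moore, J. Phys. C **14**, 2629 (1981).
13. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman, J. H. Schenker, R. M. Friedrich and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).
14. O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).
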